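\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{Simply transitive affine actions of free groups on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie group acting simply transitively on $\R^n$ by affine transformations is solvable, and so is a group acting in this way on a finite abelian group. We show that the corresponding statement over the integers is false. The modular group, and every non-abelian free group of finite rank, acts simply transitively on $\Z^3$ by affine transformations. For the free groups, $\Z^3$ can be replaced by any lattice of the Heisenberg group.

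The construction rests on a bijection between $\Q\cup\{\infty\}$ and $\Z^2$ which makes the action of the modular group affine. It also shows that $\Z^n$ admits a non-solvable simply transitive affine group if and only if $n\geq 2$.

Finally, we construct such an action on $\Z^3$ with no non-trivial proper simply transitive quotient. Equivalently, there is a simple brace with additive group $\Z^3$.
\end{abstract}

\maketitle

\section{Affine actions on lattices}

In 1977 L.~Auslander \cite{aus77} proved that a Lie group which acts simply transitively on $\R^n$ by affine transformations is solvable. J.~Milnor \cite{mil77} asked for a converse, and Y.~Benoist \cite{ben95} showed that it fails. The converse is restored if one replaces $\R^n$ by a suitable nilpotent Lie group $N$ \cite{dek03}. Here, for any group $N$, the affine group $\Aff(N)=N\rtimes\Aut(N)$ acts on $N$ by the maps $n\mapsto m\,\alpha(n)$. Simply transitive actions of this kind were studied by D.~Burde, K.~Dekimpe and S.~Deschamps \cite{bdd}, who showed that in each dimension up to five every simply connected nilpotent Lie group acts simply transitively on every other one.

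The main open question of the subject is whether solvability survives the passage to discrete groups. Auslander's conjecture predicts that a subgroup of $\Aff(\R^n)$ acting properly discontinuously and cocompactly is virtually solvable (see \cite{fg83,ams}). G.~Margulis \cite{mar83} showed that cocompactness cannot be omitted.

There is also an arithmetic form of the question. If a torsion-free group as in the conjecture preserves $\Z^n$, then it acts on $\Z^n$ freely and with finitely many orbits. Does this property alone force the group to be virtually solvable? In particular:
\begin{center}
\emph{Is a simply transitive subgroup of $\Aff(\Z^n)$ virtually solvable?}
\end{center}

Besides Auslander's theorem, two results point to a positive answer. P.~Etingof, T.~Schedler and A.~Soloviev \cite{ess} proved solvability when $\Z^n$ is replaced by a finite abelian group. Simply transitive affine groups correspond to braces (see Section~\ref{sec-brace}), and T.~Nasybullov \cite{nas19} proved solvability for those actions on finitely generated nilpotent groups which come from two-sided skew braces. He also gave non-solvable examples, acting on abelian groups which are not finitely generated.

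\medskip

In this paper we show that the answer is negative, even for finitely generated groups. The two maps
\begin{equation}\label{free}
\begin{aligned}
(x,y,z)&\mapsto(2-x-2y,\ 1-y,\ z+y),\\
(x,y,z)&\mapsto(1-x,\ 1-2x-y,\ z)
\end{aligned}
\end{equation}
generate a free group of rank two which acts simply transitively on $\Z^3$. In other words, every point of $\Z^3$ is reached from the origin by exactly one reduced word. We know of no earlier non-solvable simply transitive affine group on a finitely generated nilpotent group.

This does not disprove Auslander's conjecture, since a free group cannot act properly discontinuously and cocompactly on $\R^3$. It shows that, even for integral groups, the conjecture cannot be derived from freeness and the finiteness of the number of orbits on the integer points.

\medskip

In the next section we make the action of the modular group on the rational projective line affine. We then lift this action to rank three, for abelian and for Heisenberg lattices, and draw the consequences for other ranks. The last section contains the simple brace.

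\section{The rational projective line is an affine lattice}

Throughout the paper $G$ is the modular group,
\[
G=\langle r,a\mid r^2=a^3=1\rangle\cong\PSL_2(\Z),
\qquad\text{and}\qquad t=ra,\quad t'=ra^{-1}.
\]
All groups act on the left. The usual action of $G$ on $\Q\cup\{\infty\}$ is given by
\[
r(q)=-\frac1q,\qquad a(q)=-\frac1{q+1},\qquad\text{so that}\qquad t(q)=q+1,\qquad t'(q)=\frac q{q+1}.
\]
It is transitive, and the stabilizer of $\infty$ is the infinite cyclic group $\langle t\rangle$. We let $G$ act on $\Z^2$ by the affine maps
\begin{equation}\label{plane}
r(x,y)=(1-x,\ y),\qquad a(x,y)=(1-x-y,\ x),
\end{equation}
which have order $2$ and $3$. Then $t(x,y)=(x+y,x)$. The goal of this section is to identify the two actions.

\begin{theorem}\label{line}
The action \eqref{plane} is transitive, and the stabilizer of the origin is $\langle t\rangle$. Hence $g(\infty)\mapsto g(0)$ is a $G$-equivariant bijection from $\Q\cup\{\infty\}$ to $\Z^2$.
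\end{theorem}

The proof is an inhomogeneous version of the Euclidean algorithm, combined with the classical ping-pong argument. The role of the positive rationals is played by
\[
P=\{(x,y)\in\Z^2\mid x,y\geq1\}\ \cup\ \{(x,y)\in\Z^2\mid x,y\leq0\}.
\]

\begin{lemma}\label{cut}
The map $r$ interchanges $P$ and its complement. Every $\langle a\rangle$-orbit in $\Z^2$ has three points, exactly one of which lies in $P$.
\end{lemma}

\begin{proof}
The first statement holds because $x\mapsto 1-x$ interchanges the positive and the non-positive integers. For the second, put $s=1-x-y$. The images of $(x,y)$ under $1,a,a^2$ are $(x,y)$, $(s,x)$ and $(y,s)$. As $x+y+s=1$, either one or two of the integers $x,y,s$ are positive. In both cases exactly one of the three pairs belongs to $P$. In particular $a$ has no fixed point.
\end{proof}

\begin{lemma}\label{descent}
The group $G$ acts transitively on $\Z^2$.
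\end{lemma}

\begin{proof}
For $p=(x,y)$ and $s=1-x-y$, consider the positive integer
\[
H(p)=|2x-1|+|2y-1|+|2s-1|.
\]
It is invariant under $a$. The map $r$ replaces $(x,y,s)$ by $(1-x,y,x-y)$, so
\[
H(rp)-H(p)=|(2x-1)-2y|-|(2x-1)+2y|.
\]
If $p\in P$, then $(2x-1)y\geq0$, with equality only for $y=0$. Therefore $H(rp)\leq H(p)$, and the inequality is strict unless $y=0$.

For $p\in P$, let $\delta(p)$ be the point of $P$ in the $\langle a\rangle$-orbit of $rp$. Then $H(\delta(p))=H(rp)$. A non-zero point of $P$ with $y=0$ has the form $(x,0)$ with $x<0$, and $\delta(x,0)=(0,x)$ has a non-zero second coordinate. It follows that $H(\delta^2(p))<H(p)$ for all non-zero $p\in P$. So the iterates of $\delta$ take each point of $P$ to the origin. Since every $G$-orbit meets $P$, the lemma follows.
\end{proof}

By a positive word we mean a product, possibly empty, of factors $t$ and $t'$.

\begin{lemma}\label{pingpong}
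A positive word $w$ maps $P$ into $P$. If $w(0)=0$, then $w$ is a power of $t$.
\end{lemma}

\begin{proof}
Let $p\in P$. By Lemma~\ref{cut} we have $a^{\pm1}p\notin P$, and hence $ra^{\pm1}p\in P$. This proves the first claim. The same lemma shows that $aP$ and $a^{-1}P$ are disjoint, so $tP$ and $t'P$ are disjoint.

Now let $w$ be non-empty with $w(0)=0$. Since $0=t(0)\in tP$, the leftmost factor of $w$ cannot be $t'$. Thus $w=tw_1$, where $w_1$ is a shorter positive word with $w_1(0)=t^{-1}(0)=0$. We conclude by induction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{line}:}
By Lemma~\ref{descent}, it remains to show that $g(0)=0$ implies $g\in\langle t\rangle$.

Every positive rational $q$ is of the form $w(\infty)$ for a positive word $w$. Indeed $1=t'(\infty)$. If $q>1$ we apply $t^{-1}$, and if $q<1$ we apply $t'^{-1}$; this gives a positive rational with a smaller sum of numerator and denominator. Moreover, $a$ and $a^2$ map $(0,\infty]$ onto $(-1,0]$ and $(-\infty,-1]$. So we can write $g(\infty)=a^iw(\infty)$, that is,
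\[
g=a^iw\,t^j\qquad\text{with } i\in\{0,1,2\},\ j\in\Z \text{ and } w \text{ a positive word}.
\]
Suppose that $g(0)=0$. Then $w(0)$ and $a^iw(0)=0$ both lie in $P$, so $i=0$ by Lemma~\ref{cut}. Now $w$ is a power of $t$ by Lemma~\ref{pingpong}, and $g\in\langle t\rangle$. \qed

\begin{remark}
The linear part of \eqref{plane} is not the usual representation: the parabolic element $t$ acts by the Fibonacci matrix. Projectively, this exchange is familiar from J.~Dyer's outer automorphism of ${\rm PGL}_2(\Z)$ \cite{dye78}. The translational parts are what make the action transitive.
\end{remark}

\section{Simply transitive actions in rank three}

We now use a third coordinate to remove the cyclic stabilizer. This gives the main result of the paper.

\begin{theorem}\label{main}
\begin{enumerate}
\item The modular group acts simply transitively on $\Z^3$ via
\[
r(x,y,z)=(1-x,\ y,\ z+2x-1),\qquad a(x,y,z)=(1-x-y,\ x,\ z).
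\]
\item The maps \eqref{free} are a basis of a free group acting simply transitively on $\Z^3$.
\item Let $N$ be a finitely generated torsion-free nilpotent group of Hirsch length $3$, and let $d\geq2$ be an integer. Then $\Aff(N)$ contains a free group of rank $d$ acting simply transitively on $N$.
\end{enumerate}
\end{theorem}

We will repeatedly use the following observation.

\begin{lemma}\label{fibre}
Let a group $\Lambda$ act on sets $E$ and $M$, transitively on $M$, and let $E\to M$ be equivariant. If the stabilizer of a point $m\in M$ acts simply transitively on the fibre over $m$, then $\Lambda$ acts simply transitively on $E$.
\end{lemma}

\begin{proof}
Every orbit in $E$ meets this fibre, so there is only one orbit. An element fixing a point of the fibre fixes $m$, and is therefore trivial.
\end{proof}

Let $\Omega$ be a finite $G$-set with $n$ elements, on which $t$ acts as an $n$-cycle. Suppose that for each $\omega\in\Omega$ we are given affine functions $f_\omega,h_\omega:\Z^2\to\Z$, such that the maps
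\begin{equation}\label{induced}
a(\omega,p,z)=(a\omega,\ ap,\ z+f_\omega(p)),\qquad
r(\omega,p,z)=(r\omega,\ rp,\ z+h_\omega(p))
\end{equation}
of $\Omega\times\Z^2\times\Z$ satisfy $a^3=r^2=1$. They define an action of $G$, and the stabilizer $\Lambda$ of a point $\omega_0\in\Omega$ acts on $\{\omega_0\}\times\Z^3=\Z^3$ by affine maps.

\begin{lemma}\label{sum}
Assume that $\sum_{\omega}\bigl(f_\omega(0,0)+h_\omega(1,0)\bigr)=1$. Then $\Lambda$ acts simply transitively on $\Z^3$, and $t^n(0,0,z)=(0,0,z+1)$. For every $\Omega$ as above there are functions satisfying this assumption.
\end{lemma}

\begin{proof}
Since $a(0,0)=(1,0)$, the element $t$ acts on the fibre $\Omega\times\Z$ over $0\in\Z^2$ by
\[
(\omega,z)\mapsto\bigl(t\omega,\ z+f_\omega(0,0)+h_{a\omega}(1,0)\bigr).
\]
As $t$ is an $n$-cycle, $t^n$ acts by $(\omega,z)\mapsto(\omega,z+1)$. Hence $\langle t\rangle$ is simply transitive on this fibre. By Theorem~\ref{line} and Lemma~\ref{fibre}, $G$ is simply transitive on $\Omega\times\Z^3$. Therefore $\Lambda$ is simply transitive on $\{\omega_0\}\times\Z^3$.

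For the last statement, take $h_{\omega_0}=2x-1$ if $r\omega_0=\omega_0$. Otherwise take $h_{\omega_0}=x$ and $h_{r\omega_0}=x-1$. Let all other functions be zero. In both cases $h_\omega(p)+h_{r\omega}(rp)=0$ for all $\omega$ and $p$, so the relations hold, and the sum equals $1$.
\end{proof}

Next we turn to free subgroups. The commutator subgroup $F$ of $G$ is free on
\[
u=rara^{-1}\qquad\text{and}\qquad v=ra^{-1}ra,
\]
and $G/F$ is cyclic of order $6$, generated by the class of $t$. So $G=F\langle t\rangle$. Hence $F$ is transitive on $\Z^2$, and the stabilizer of the origin in $F$ is generated by
\[
\tau=t^6=uv^{-1}u^{-1}v .
\]
From \eqref{plane} we obtain
\begin{equation}\label{uv}
u(x,y)=(2-x-2y,\ 1-y),\qquad v(x,y)=(1-x,\ 1-2x-y).
\end{equation}
Both linear parts have determinant $1$.

If a group $\Lambda$ acts on a lattice $M$, a \emph{cocycle} is a map $c:\Lambda\times M\to\Z$ with $c(gh,p)=c(g,hp)+c(h,p)$. We call it affine if each $c(g,\cdot)$ is an affine function.

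\begin{proposition}\label{ranks}
For each $d\geq2$ there are a subgroup $\Lambda\subseteq F$ of rank $d$, a $\Lambda$-invariant subgroup $M\subseteq\Z^2$ of finite index, and an affine cocycle $c$ with the following properties. The group $\Lambda$ is transitive on $M$, the stabilizer of $0$ is an infinite cyclic group $\langle\sigma\rangle$, and $c(\sigma,0)=1$.
\end{proposition}

\begin{proof}
First let $d=k+1$ with $k$ odd. Let $F$ act on $\Z/k\Z$ by $u(j)=j+1$ and $v(j)=-j$, and let $\Lambda$ be the stabilizer of $0$. It has index $k$ in $F$, and hence rank $k+1$. As $\tau(j)=j+2$ is a $k$-cycle, we have $F=\langle\tau\rangle\Lambda$ and therefore $G=\langle t\rangle\Lambda$. So $t$ is a $6k$-cycle on $\Omega=G/\Lambda$. Lemma~\ref{sum} provides a simply transitive action of $\Lambda$ of the form $g(p,z)=(gp,z+c(g,p))$. We take this $c$, together with $M=\Z^2$ and $\sigma=t^{6k}$.

For odd $d$, note that $u$ preserves the parity of $x$, while $v$ reverses it. Let $F_3\subset F$ consist of the words with an even exponent sum in $v$, and put $M=2\Z\times\Z$. An element $g\in F$ satisfies $g(0)\in M$ if and only if $g\in F_3$. So $F_3$ preserves $M$ and acts transitively on it, with stabilizer $\langle\tau\rangle$.

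The group $F_3$ is free on $u$, $v^2$ and $v^{-1}uv$. Since $\tau=u(v^{-1}uv)^{-1}$, it is also free on $u$, $v^2$ and $\tau$. Thus there is a homomorphism
\[
\varphi:F_3\to\Z\qquad\text{with}\qquad \varphi(u)=\varphi(v^2)=\varphi(\tau)=1 .
\]
For $d=2k+1$ we take $\Lambda=\varphi^{-1}(k\Z)$, which has index $k$ in $F_3$ and rank $d$. As $F_3=\Lambda\langle\tau\rangle$, it is transitive on $M$, and the stabilizer is generated by $\sigma=\tau^k$. Finally, we put $c(g,p)=\varphi(g)/k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Part (1) is Lemma~\ref{sum} for a set $\Omega$ with one element.

For (2), let $u$ and $v$ act on $\Z^3$ by the two maps \eqref{free}, which lift \eqref{uv}. Applying $v$, $u^{-1}$, $v^{-1}$ and $u$ in turn gives
\[
(0,0,z)\mapsto(1,1,z)\mapsto(1,0,z)\mapsto(0,1,z)\mapsto(0,0,z+1).
\]
So $\langle\tau\rangle$ is simply transitive on the fibre over the origin, and Lemma~\ref{fibre} applies.

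For (3), recall that for some $k\geq0$
\[
N=\langle A,B,C\mid [A,B]=C^k,\ [A,C]=[B,C]=1\rangle .
\]
We write $(p,z)$ for $A^xB^yC^z$, where $p=(x,y)$. Take $\Lambda,M,\sigma,c$ as in Proposition~\ref{ranks}, and identify $M$ with $N/\langle C\rangle=\Z^2$.

The assignments $(A,B,C)\mapsto(AB,B,C)$ and $(A,B,C)\mapsto(A,AB,C)$ define automorphisms of $N$. Hence every element of $\SL_2(\Z)$ lifts to an automorphism of $N$ fixing $C$. As $\Lambda$ is free and its linear parts have determinant $1$, its action on $M$ lifts to an affine action on $N$ which commutes with multiplication by $C$. This action has the form $g(p,z)=(gp,z+b(g,p))$ for some cocycle $b$.

For every affine function $h:\Z^2\to\Z$, the map $(p,z)\mapsto(p,z+h(p))$ belongs to $\Aff(N)$, because $C$ is central. Consequently
\[
g(p,z)=\bigl(gp,\ z+b(g,p)+(1-b(\sigma,0))\,c(g,p)\bigr)
\]
is again an action of $\Lambda$ by elements of $\Aff(N)$. Now $\sigma(0,z)=(0,z+1)$, so this action is simply transitive by Lemma~\ref{fibre}. \qed

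\begin{remark}
In the action of part (1) one finds $u^2(x,y,z)=(x+4y-2,\ y,\ z-4y+2)$. This element has infinite order and fixes the real plane $y=\frac12$ pointwise. So the action on $\R^3$ is not properly discontinuous; its fixed points merely avoid the lattice.
\end{remark}

\section{The situation in other ranks}

We can now say exactly for which $n$ Auslander's theorem holds over the integers.

\begin{proposition}\label{other}
\begin{enumerate}
\item The group $\Aff(\Z^n)$ has a simply transitive subgroup which is not virtually solvable if and only if $n\geq2$.
\item For $n=2$ this subgroup can be chosen free of infinite rank. For $n\geq3$ it can be chosen finitely presented.
\item For $n\geq5$ it can also be chosen finitely generated but not finitely presented.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Aff(\Z)$ is solvable. For $n\geq3$, Theorem~\ref{main} shows that $F\times\Z^{n-3}$ is simply transitive on $\Z^3\times\Z^{n-3}$.

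Let $F_3$, $M=2\Z\times\Z$ and $\varphi$ be as in the proof of Proposition~\ref{ranks}. By Lemma~\ref{fibre}, $F_3$ is simply transitive on $M\times\Z$ via $g(p,z)=(gp,z+\varphi(g))$. Therefore $\ker\varphi$, which is free of infinite rank, is simply transitive on $M\cong\Z^2$.

In the same way, the kernel $K$ of $F_3\times F_3\to\Z$, $(g,g')\mapsto\varphi(g)+\varphi(g')$, is simply transitive on the lattice
\[
\{(p,z,p',z')\in (M\times\Z)^2\mid z+z'=0\}\cong\Z^5 .
\]
The group $K$ is the Bestvina--Brady group of the complete bipartite graph $K_{3,3}$. By \cite{bb97}, such a group is finitely generated if and only if its flag complex is connected, and finitely presented if and only if that complex is simply connected. So $K$ is finitely generated and not finitely presented, and it contains $\ker\varphi$. For $n\geq5$ we take $K\times\Z^{n-5}$.
\end{proof}

\begin{remark}
By Theorem~\ref{line}, a subgroup of $G$ is simply transitive on $\Z^2$ if and only if it is simply transitive on $\Q\cup\{\infty\}$. These are the subgroups introduced by B.~H.~Neumann \cite{neu33}, so each of them gives an example in rank two. We have not decided whether a finitely generated non-solvable group can act simply transitively on $\Z^2$ by affine maps.
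\end{remark}

The examples also pass to lattices of arbitrary nilpotency class.

\begin{proposition}
Let $N$ be a finitely generated free nilpotent group of Hirsch length at least $3$. Then $\Aff(N)$ has a finitely generated simply transitive subgroup which contains a free group of rank two.
\end{proposition}

\begin{proof}
If $N$ has two free generators, let $K$ be the third term of its lower central series. Otherwise, let $K$ be the kernel of the projection onto the first three coordinates of $N/[N,N]$. In both cases $F$ acts simply transitively on $N/K$ by Theorem~\ref{main}.

An endomorphism of $N$ which is bijective on $N/[N,N]$ is an automorphism. As $N$ is free nilpotent, it follows that every automorphism of $N/K$ lifts to an automorphism of $N$ preserving $K$; in the second case we let the lift fix the remaining generators. So the action of $F$ lifts to an affine action on $N$ which normalizes the left translations by $K$. The finitely generated group $K\rtimes F$ is simply transitive on $N$, by Lemma~\ref{fibre} applied to $N\to N/K$.
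\end{proof}

\section{Simply transitive groups and simple braces}\label{sec-brace}

A natural way to study a simply transitive action on $\Z^n$ would be to pass to finite quotients, where the theorem of \cite{ess} applies. Our last result shows that there may be no simply transitive quotients to pass to.

\begin{theorem}\label{simple}
There is a simple brace whose additive group is $\Z^3$ and whose multiplicative group is a subgroup of index $8$ in $\PSL_2(\Z)$.
\end{theorem}

Thus a brace can be infinite and simple although both of its groups are finitely presented and residually finite. Finite simple braces of non-prime order were first constructed by D.~Bachiller \cite{bac18}. Before the proof, we recall the notions involved, which are due to W.~Rump \cite{rum07}.

\begin{definition}
A \emph{brace} is an abelian group $(B,+)$ with a second group law $\circ$, such that for each $p\in B$ the map $\lambda_p:q\mapsto p\circ q-p$ is additive. An \emph{ideal} is a subgroup of $(B,+)$ which is invariant under all $\lambda_p$ and normal in $(B,\circ)$. A non-zero brace is \emph{simple} if its only ideals are $0$ and $B$.
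\end{definition}

Let $\Lambda\subseteq\Aff(B)$ be simply transitive, and let $g_p\in\Lambda$ be the element with $g_p(0)=p$. Then $p\circ q=g_p(q)$ defines a brace with $(B,\circ)\cong\Lambda$, and $\lambda_p$ is the linear part of $g_p$. If a subgroup $I\subseteq B$ is invariant under the linear parts, then $\Lambda$ acts transitively on $B/I$, and the stabilizer of $0$ is
\[
\Lambda_I=\{g\in\Lambda\mid g(0)\in I\}.
\]
So $I$ is an ideal if and only if $\Lambda_I$ acts trivially on $B/I$.

\medskip

\noindent{\bf Proof of Theorem \ref{simple}:}
Let $G$ act on $\Omega=\{1,\ldots,8\}$ by
\[
a=(1\,2\,3)(4\,5\,6),\qquad r=(1\,7)(3\,4)(6\,8).
\]
Then $t=(1\,2\,4\,5\,8\,6\,3\,7)$ and $u=(1\,5\,7\,2)(3\,4\,6\,8)$. In \eqref{induced} we take
\[
h_2=2x-1,\qquad f_7=y-x,
\]
and let all other functions be zero. Note that $r$ fixes $2$ and $a$ fixes $7$. The relations $r^2=a^3=1$ hold, because $h_2$ sums to zero over each $\langle r\rangle$-orbit in $\Z^2$, and $f_7$ over each $\langle a\rangle$-orbit.

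By Lemma~\ref{sum}, the stabilizer $\Lambda$ of $8$ is simply transitive on $\Z^3$, and $\sigma=t^8$ satisfies $\sigma^j(0)=je_3$, where $e_3=(0,0,1)$. All linear parts fix $e_3$. Since $v=a^{-1}u^{-1}a$, both $u^4$ and $v^4$ act trivially on $\Omega$, and so belong to $\Lambda$.

Assume that $I$ is an ideal different from $0$ and $\Z^3$, and let $L$ be its image in $\Z^2$. We derive a contradiction in three steps.

\medskip

\emph{Step 1: the index of $L$ in $\Z^2$ is a power of $2$.}
The group $\Lambda_I$ acts trivially on $\Z^2/L$. The action of $G$ on $\Z^2$ is faithful by Theorem~\ref{line}, and $\Lambda_I\neq1$, so $L\neq0$. From \eqref{uv} we get
\[
u^{2e}(x,y)=(x+2e(2y-1),\ y),\qquad v^{2e}(x,y)=(x,\ y+2e(2x-1)).
\]
The linear parts of $u^4$ and $v^4$ preserve $L$ and have no common invariant line. Hence $L$ has finite index, say $2^jm$ with $m$ odd.

If $g\in\Lambda$ fixes $0\in\Z^2/L$, then $g(0)\in I+\Z e_3$, and so $g\in\langle\sigma\rangle\Lambda_I$. Thus the transitive permutation group induced by $\Lambda$ on $\Z^2/L$ has cyclic point stabilizers.

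Put $e=2^{j+1}$. The elements $u^{2e}$ and $v^{2e}$ of $\Lambda$ move the point $(\frac{m+1}2,\frac{m+1}2)$ by $(2em,0)$ and $(0,2em)$, which lie in $L$. So they have a common fixed point in $\Z^2/L$, and therefore commute on $\Z^2/L$. Their linear parts $U$ and $V$ then commute on $\Z^2/L$ as well. But
\[
UV-VU=16e^2\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
so $16e^2\Z^2\subseteq L$ and $m=1$.

\medskip

\emph{Step 2: for some prime $\ell$ there is a homomorphism $\psi:\Z^3\to\F_\ell$ with $\psi(e_3)=1$ which is invariant under the linear parts of $\Lambda$.}
Write $I\cap\Z e_3=k\Z e_3$ with $k\geq0$. We have an exact sequence
\[
0\to\Z/k\Z\to\Z^3/I\to\Z^2/L\to0 .
\]
If $L=\Z^2$, then $k\neq1$, and we let $\ell$ be a prime dividing $k$.

Suppose that $L\neq\Z^2$. By Step 1, the image of $L$ in $\F_2^2$ is a proper subspace, and it is invariant under $\sigma$. The map $t(x,y)=(x+y,x)$ permutes the three non-zero vectors of $\F_2^2$ cyclically, and so does $\sigma=t^8$. Hence $L\subseteq2\Z^2$. Now $\sigma^k\in\Lambda_I$ acts trivially on $\F_2^2$, so $3$ divides $k$. In this case we take $\ell=3$.

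In both cases $\ell$ divides $k$ and is prime to the order of $\Z^2/L$. So $\Z^3/(I+\ell\Z^3)$ has order $\ell$ and is generated by $e_3$. The linear parts fix $e_3$, and therefore act trivially on this quotient. The quotient map is the required $\psi$.

\medskip

\emph{Step 3: there is no such $\psi$.}
An element $g\in G$ with $g\omega=8$ maps $\{\omega\}\times\Z^3$ affinely onto $\{8\}\times\Z^3$. Composing its linear part with $\psi$ gives a homomorphism
\[
\psi_\omega(x,y,z)=\alpha_\omega x+\beta_\omega y+z,\qquad \alpha_\omega,\beta_\omega\in\F_\ell,
\]
which does not depend on $g$, by the invariance of $\psi$. Comparing these homomorphisms along the maps \eqref{induced}, we find
\begin{align*}
(\alpha_\omega,\beta_\omega)&=(-\alpha_{r\omega},\ \beta_{r\omega})\quad(\omega\neq2),
& \alpha_2&=2-\alpha_2,\\
(\alpha_\omega,\beta_\omega)&=(\beta_{a\omega}-\alpha_{a\omega},\ -\alpha_{a\omega})\quad(\omega\neq7),
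& \beta_7&=1-\alpha_7 .
\end{align*}
Put $\alpha=\alpha_8$. As $a$ fixes $8$, we get $\beta_8=-\alpha$ and $3\alpha=0$. The relations on the left now determine all other pairs, one after the other:
\[
\begin{array}{c|rrrrrrrr}
\omega&8&6&5&4&3&2&1&7\\ \hline
\alpha_\omega&\alpha&-\alpha&0&\alpha&-\alpha&\alpha&0&0\\
\beta_\omega&-\alpha&-\alpha&\alpha&0&0&\alpha&-\alpha&-\alpha
\end{array}
\]
The two relations on the right become $2\alpha=2$ and $\alpha=-1$. Together with $3\alpha=0$ they give $4=0$ and $3=0$ in $\F_\ell$, which is absurd. Hence the brace is simple. \qed

\end{document}
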